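\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bF}{{\mathbb F}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frh}{{\mathfrak h}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1:}\quad}

\begin{document}

\title{Exceptional Jordan gradings from root lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 17B25; Secondary 17B22, 17B70}

\keywords{Jordan grading, exceptional Lie algebra, root lattice, elliptic element}

\begin{abstract}
The existence and uniqueness of the six exceptional Jordan gradings are proved together, by an elementary argument in the root lattice.
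\end{abstract}

\maketitle

\section{Introduction}\label{se:Introduction}

In \cite{Eld}, Elduque showed that each exceptional Jordan grading is determined by its grading group and the dimensions of its homogeneous components. This allowed him to recognize as Jordan gradings some gradings that he had built from octonion and Okubo algebras.

The name comes from the \emph{Jordan subgroups} of Alekseevskii \cite{Alek}. These are certain elementary abelian groups of automorphisms of a simple Lie algebra $\frg$, with finite normalizer, and a \emph{Jordan grading} is the decomposition of $\frg$ into the common eigenspaces of one of them. The exceptional ones are listed in Table~\ref{ta:cases}. There $\ell$ is the rank of $\frg$, the grading group is $\bZ_p^r$, and $m$ is the dimension of each component of nonzero degree. Every row satisfies
\begin{equation}\label{eq:numerics}
\ell=m(p-1),\qquad \dim\frg=m(p^r-1).
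\end{equation}

\begin{table}[h]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Case&$\frg$&$\bZ_p^r$&$m$&$\ell$&$\dim\frg$\\ \hline
(i)&$G_2$&$\bZ_2^3$&$2$&$2$&$14$\\ \hline
(ii)&$F_4$&$\bZ_3^3$&$2$&$4$&$52$\\ \hline
(iii)&$E_8$&$\bZ_5^3$&$2$&$8$&$248$\\ \hline
(iv)&$D_4$&$\bZ_2^3$&$4$&$4$&$28$\\ \hline
(v)&$E_8$&$\bZ_2^5$&$8$&$8$&$248$\\ \hline
(vi)&$E_6$&$\bZ_3^3$&$3$&$6$&$78$\\ \hline
\end{tabular}
\medskip
\caption{The six cases}\label{ta:cases}
\end{table}

The aim of this note is to give a short proof, common to the six cases, of the following result.

\begin{maintheorem}
Let $\bF$ be an algebraically closed field of characteristic $0$, and let $\frg$ be a simple Lie algebra over $\bF$, with $\frg$, $p$, $r$ and $m$ as in a row of Table~\ref{ta:cases}. Then:
\begin{enumerate}
\item[(a)] There is a $\bZ_p^r$-grading of $\frg$ with $\frg_0=0$, and it is unique up to equivalence.
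\item[(b)] In this grading, $\dim\frg_\alpha=m$ for all $0\ne\alpha\in\bZ_p^r$.
\end{enumerate}
In particular, up to equivalence $\frg$ has exactly one $\bZ_p^r$-grading with $\dim\frg_\alpha=m$ for all $\alpha\neq 0$.
\end{maintheorem}

Here two gradings are \emph{equivalent} if some automorphism of $\frg$ carries the nonzero components of the first onto those of the second. The last assertion is the Main Theorem of \cite{Eld}. It follows from (a) and (b), because its hypothesis forces $\frg_0=0$ by \eqref{eq:numerics}.

\smallskip

In \cite{Eld}, the cases with $p=2$ are quoted from Hesselink \cite[Theorem 6.2]{Hes}; case (v) goes back to Thompson \cite{Tho}. The cases with $p$ odd are handled by means of Kac's classification of the automorphisms of finite order, followed by computations in a tensor model of each algebra. These gradings also occur in the much larger classifications of abelian subgroups of exceptional groups \cite{Gri,AGMV,Yu}.

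The proof below needs no such classification and no model of $\frg$. A grading is encoded by an automorphism $w$ of order $p$ of the root system, together with a sublattice $K$ of the root lattice $Q$ that contains $(1-w)Q$ but no root. Sylow's theorem determines $w$. In three cases $K$ is forced by its index, in two more by counting roots, and in the last one it is moved into place by reflections. Only textbook facts on simple Lie algebras \cite{Hum} and the tables of root systems \cite{Bou} are assumed.

The closest earlier work is Hesselink's. For $p=2$ our encoding is his, with $K$ his \emph{complementary lattice}, and the first step of Section~\ref{se:lattices} reproves what is needed of \cite[Proposition 3.6]{Hes}. His method has recently been developed by Draper, Elduque and Kochetov \cite{DEK}, using the quadratic form on $Q/2Q$ that appears here in case (v). Several other ingredients are also known. For the conjugacy and the order of the lifts of an elliptic element, see \cite{RLYG,AH}. The conjugacy of the elements $w$ is an instance of Springer's theory of regular elements \cite{Spr}. The groups $Q/(1-w)Q$ are studied by Reeder \cite{Ree}, and are used to construct graded Lie algebras by Romano \cite{Rom}. The contribution of this note is to combine these ideas into one elementary argument for all three primes. None of the results just mentioned is assumed.

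\smallskip

Section~\ref{se:lattices} translates the problem into one about pairs $(w,K)$, and Section~\ref{se:cases} solves the latter.

\section{$\bZ_p^r$-gradings and root lattices}\label{se:lattices}

Fix a row of Table~\ref{ta:cases} and a Cartan subalgebra $\frh$ of $\frg$, with root system $\Phi$, root spaces $\frg^\mu$ ($\mu\in\Phi$) and root lattice $Q=\bZ\Phi$. Recall that the Cartan subalgebras are the maximal toral subalgebras, and that they are conjugate under $\Aut\frg$ \cite[\S\S 15.3, 16.4]{Hum}.

The group $T=\Hom(Q,\bF^\times)$ acts on $\frg$, with $t\in T$ acting trivially on $\frh$ and by the scalar $t(\mu)$ on $\frg^\mu$. In this way $T$ is the group of all automorphisms that fix $\frh$ pointwise. An automorphism $\sigma$ preserving $\frh$ induces an element $w\in\Aut\Phi$, given by $w\mu=\mu\circ\sigma^{-1}$, and we call $\sigma$ a \emph{lift} of $w$. Every $w\in\Aut\Phi$ has a lift, and $-1$ has a lift $\vartheta$ of order $2$ \cite[\S\S 14.2, 14.3]{Hum}. The lifts of $w$ form a coset $T\sigma$, and
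\begin{equation}\label{eq:commutator}
\sigma t\sigma^{-1}=t\circ w^{-1},\qquad
t\sigma t^{-1}=\bigl(t\circ(1-w^{-1})\bigr)\,\sigma\qquad(t\in T).
\end{equation}
Thus $t$ commutes with $\sigma$ if and only if it is trivial on $(1-w^{-1})Q=(1-w)Q$.

An element $w\in\Aut\Phi$ is \emph{elliptic} if $1$ is not one of its eigenvalues. If $w$ is elliptic of order $p$, then $1+w+\cdots+w^{p-1}=0$. Since the polynomial $1+X+\cdots+X^{p-1}$ is irreducible over the rationals and $\ell=m(p-1)$, we get
\begin{equation}\label{eq:charpoly}
\det(X-w)=(1+X+\cdots+X^{p-1})^m.
\end{equation}
Setting $X=1$, and writing $p=\sum_{j=0}^{p-1}(1-w^j)$, we also get
\begin{equation}\label{eq:index}
[Q:(1-w)Q]=p^m,\qquad pQ\subseteq(1-w)Q.
\end{equation}

Call $(w,K)$ an \emph{admissible pair} if $w\in\Aut\Phi$ is elliptic of order $p$, and $K$ is a subgroup of $Q$ with
\[
(1-w)Q\subseteq K,\qquad [Q:K]=p^{r-1},\qquad K\cap\Phi=\emptyset.
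\]
The group $\Aut\Phi$ acts on these pairs by $u\cdot(w,K)=(uwu^{-1},uK)$. We write $T_K=\{t\in T: t(K)=1\}$ for the character group of $Q/K$.

\begin{theorem}\label{th:reduction}
Every $\bZ_p^r$-grading of $\frg$ with $\frg_0=0$ has $\dim\frg_\alpha=m$ for all $\alpha\ne0$. Moreover, there is a surjective map from the set of $\Aut\Phi$-orbits of admissible pairs onto the set of equivalence classes of these gradings.
\end{theorem}

\begin{proof}
Given a $\bZ_p^r$-grading, each character $\chi$ of $\bZ_p^r$ defines an automorphism of $\frg$, acting by $\chi(\alpha)$ on $\frg_\alpha$. The homogeneous components are the common eigenspaces of the group $A$ formed by these automorphisms. Conversely, the common eigenspaces of any subgroup of $\Aut\frg$ isomorphic to $\bZ_p^r$ form a $\bZ_p^r$-grading, and conjugate subgroups give equivalent gradings.

\step{1} \emph{If $\frg_0=0$, then $\frg_{[\alpha]}=\bigoplus_{i=1}^{p-1}\frg_{i\alpha}$ is a Cartan subalgebra for all $\alpha\ne0$.}

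Let $x\in\frg_\alpha$, and let $n$ be its nilpotent part. Applying $A$ and the uniqueness of the Jordan decomposition shows that $n\in\frg_\alpha$. If $[n,y]=0$, then $\ad_n\ad_y$ is nilpotent, so it has trace $0$. Hence, relative to the Killing form, $n\in(\ker\ad_n)^\perp=[n,\frg]$. Comparing degrees gives $n\in[n,\frg_0]=0$. Therefore all homogeneous elements are semisimple.

If $x\in\frg_{i\alpha}$ and $y\in\frg_{j\alpha}$, with $0<i,j<p$, then $\ad_x^k(y)\in\frg_0=0$ for some $k\geq1$. As $\ad_x$ is semisimple, $[x,y]=0$. So $\frg_{[\alpha]}$ is toral, and its dimension is at most $\ell$. But $\frg$ is the direct sum of the subalgebras $\frg_{[\alpha]}$, one for each line in $\bZ_p^r$, and the number of lines is $(p^r-1)/(p-1)=(\dim\frg)/\ell$ by \eqref{eq:numerics}. Hence all of them have dimension $\ell$.

\step{2} \emph{If $\frg_0=0$, then $\dim\frg_\alpha=m$ for all $\alpha\neq0$, and $A$ is conjugate to $T_K\times\langle\sigma\rangle$ for some admissible pair $(w,K)$ and some lift $\sigma$ of $w$.}

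Fix $\alpha\ne0$. After conjugating, we may assume that $\frg_{[\alpha]}=\frh$. Let $\sigma\in A$ come from a character with value $\xi\ne1$ at $\alpha$. It acts by $\xi^i$ on $\frg_{i\alpha}$, so it is a lift of an elliptic element $w$ of order $p$. By \eqref{eq:charpoly}, the $\xi$-eigenspace $\frg_\alpha$ of $\sigma$ in $\frh$ has dimension $m$. Since $\alpha$ was arbitrary, it follows in particular that $A\cong\bZ_p^r$.

Now $A=B\times\langle\sigma\rangle$, where $B\cong\bZ_p^{r-1}$ comes from the characters that are trivial at $\alpha$. The subalgebra fixed by $B$ is exactly $\frh$. Hence $B\subseteq T$, and the subgroup $K=\bigcap_{t\in B}\ker t$ of $Q$ contains no root. By duality in $Q/pQ$, we have $[Q:K]=p^{r-1}$ and $B=T_K$. Finally $(1-w)Q\subseteq K$, because $B$ commutes with $\sigma$.

\step{3} \emph{If $w$ is elliptic of order $p$, then its lifts are conjugate under $T$ and have order $p$.}

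The map $1-w^{-1}$ is injective on $Q$ and $\bF^\times$ is divisible, so every element of $T$ has the form $t\circ(1-w^{-1})$ with $t\in T$. The conjugacy follows from \eqref{eq:commutator}.

Let $\sigma$ be a lift of $w$. Then $z=\sigma^p$ lies in the abelian group $T$, so it does not depend on the lift. If $p=2$, then $w=-1$ and $z=\vartheta^2=1$. If $p$ is odd, we use that $\vartheta\sigma\vartheta^{-1}$ is another lift of $w$, which gives $z=\vartheta z\vartheta^{-1}=z^{-1}$. Also $z$ commutes with $\sigma$, so it is trivial on $(1-w)Q\supseteq pQ$, that is, $z^p=1$. Hence $z=1$ again.

\step{4} \emph{Conclusion.}

Let $(w,K)$ be admissible and let $\sigma$ be a lift of $w$. By \eqref{eq:commutator}, \eqref{eq:index} and Step~3, $T_K$ and $\sigma$ generate a group $T_K\times\langle\sigma\rangle\cong\bZ_p^r$. The subalgebra fixed by $T_K$ is $\frh$, because $K$ contains no root, and $\sigma$ fixes no nonzero element of $\frh$. So we obtain a $\bZ_p^r$-grading with $\frg_0=0$.

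By Step 3, another choice of $\sigma$ gives a group conjugate to this one under $T$. Conjugation by a lift of $u\in\Aut\Phi$ gives a group attached to $u\cdot(w,K)$. Thus the equivalence class of the grading depends only on the orbit of $(w,K)$, and by Step~2 every class is obtained.
\end{proof}

\section{The gradings on $G_2$, $F_4$, $D_4$, $E_6$ and $E_8$}\label{se:cases}

In view of Theorem~\ref{th:reduction}, the next result completes the proof of the Main Theorem.

\begin{theorem}\label{th:pairs}
For each row of Table~\ref{ta:cases} there is exactly one $\Aut\Phi$-orbit of admissible pairs.
\end{theorem}

\begin{proof}
Scale the invariant inner product on $V=\bR\otimes Q$ so that the short roots have $|\mu|^2=2$. Then $Q$ is an even lattice. The long roots of $G_2$ and $F_4$ have $|\mu|^2=6$ and $4$, respectively, and in the other types all roots have $|\mu|^2=2$.

\step{1} \emph{The elliptic elements of order $p$ form one conjugacy class in $\Aut\Phi$.}

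For $p=2$ the only such element is $-1$. For $p$ odd, consider the extended Dynkin diagrams of $F_4$, $E_6$ and $E_8$, with their usual labels:
\[
\begin{smallmatrix}1&2&\mathbf{3}&\Rightarrow&4&2\end{smallmatrix}
\qquad\qquad
\begin{smallmatrix}1&2&\mathbf{3}&2&1\\ &&2&&\\ &&1&&\end{smallmatrix}
\qquad\qquad
\begin{smallmatrix}1&2&3&4&\mathbf{5}&6&4&2\\ &&&&&3&&\end{smallmatrix}
\]
Deleting the node labeled $p$ leaves $m$ diagrams of type $A_{p-1}$. They give an orthogonal decomposition $V=V_1\oplus\cdots\oplus V_m$ and a reflection subgroup $H=S_p\times\cdots\times S_p$ of $\Aut\Phi$, whose $i$th factor acts on $V_i$ as the Weyl group of $A_{p-1}$. The elliptic elements of order $p$ in $H$ are the $m$-tuples of $p$-cycles, and these form one conjugacy class of $H$. So it is enough to conjugate an arbitrary elliptic element $w$ of order $p$ into $H$.

The order of $\Aut\Phi$ is $2^7\,3^2$ for $F_4$, $2^8\,3^4\,5$ for $E_6$, and $2^{14}\,3^5\,5^2\,7$ for $E_8$ \cite[Planches V, VII, VIII]{Bou}. For $F_4$ and $E_8$, then, $H$ contains a Sylow $p$-subgroup, and we are done. For $E_6$, a Sylow $3$-subgroup is contained in $H\rtimes\langle\rho\rangle$, where $\rho\in\Aut\Phi$ is the rotation of order $3$ of the extended diagram. So we may assume that $w$ lies in this group. If $w\notin H$, then $w$ permutes $V_1,V_2,V_3$ cyclically, and it fixes $v+wv+w^2v\neq0$ for any $0\ne v\in V_1$. This is impossible, so $w\in H$.

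\medskip

From now on fix $w$, and put $L=(1-w)Q$. We must show that there is a $K$ making $(w,K)$ admissible, and that it is unique up to the centralizer of $w$.

\step{2} \emph{Cases \textup{(i)}, \textup{(ii)} and \textup{(iii)}.}

In all six cases $w$ is an isometry whose eigenvalues are primitive $p$th roots of unity, so $|(1-w)x|^2\geq4\sin^2(\pi/p)\,|x|^2$ for $x\in V$. Since $|x|^2\geq2$ for $0\ne x\in Q$, every $0\neq y\in L$ satisfies
\begin{equation}\label{eq:min}
|y|^2\geq 8\ \ (p=2),\qquad |y|^2\geq 6\ \ (p=3),\qquad |y|^2>2\ \ (p=5).
\end{equation}
Comparing with the lengths of the roots, we see that $L$ never contains a root.

In cases (i), (ii) and (iii) we have $m=r-1$, so $[Q:L]=p^{r-1}$ by \eqref{eq:index}. Hence $K=L$ is the one and only solution.

\step{3} \emph{In cases \textup{(iv)}, \textup{(v)} and \textup{(vi)}, exactly $|\Phi|/p$ classes of $Q/L$ contain a root.}

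The class of a root $\mu$ contains the $p$ distinct roots $w^j\mu$. If it contained another root $\nu$, then \eqref{eq:min} would give $4-2(\nu,w^j\mu)=|\nu-w^j\mu|^2\geq6$, and hence $(\nu,w^j\mu)<0$, for all $j$. This contradicts $\sum_jw^j\mu=0$.

\step{4} \emph{Case \textup{(vi)}.}

The roots of $E_6$ occupy $72/3=24$ of the $27$ classes of $Q/L\cong\bZ_3^3$. The set of the other three classes contains $0$ and is stable under $-1$, so it is a subgroup $\{0,c,-c\}$. As $K/L$ must have order $3$, the preimage of this subgroup is the one and only solution.

\step{5} \emph{Cases \textup{(iv)} and \textup{(v)}.}

Here $w=-1$ and $L=2Q$. In the usual coordinates, the lattice $D_\ell$ consists of the vectors in $\bZ^\ell$ with even sum, and the lattice $E_8$ is generated by $D_8$ and $(\frac12,\ldots,\frac12)$. The map
\[
\theta(x_1,\ldots,x_\ell)=(x_1+x_2,\,x_1-x_2,\,\ldots,\,x_{\ell-1}+x_\ell,\,x_{\ell-1}-x_\ell)
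\]
sends $Q$ into $Q$, and satisfies $\theta^2=2$ and $|\theta x|^2=2|x|^2$. Hence $\theta Q$ contains $2Q$, has index $2^{\ell/2}=2^{r-1}$ in $Q$, and contains no root. So $K=\theta Q$ is a solution.

The roots of $D_4$ occupy $24/2=12$ of the $16$ classes of $Q/2Q$. For any solution $K$, the group $K/2Q$ has order $4$, so it consists of the other four classes. This settles (iv).

For $E_8$, consider the quadratic form $q(x)=\frac12|x|^2\bmod 2$ on $Q/2Q\cong\bZ_2^8$. Its polar form $b(x,y)=(x,y)\bmod 2$ is nondegenerate, because $Q$ is unimodular. Thus any four-dimensional subspace $U$ on which $q$ vanishes satisfies $U^\perp=U$. One such subspace is $U_0=\theta Q/2Q$. On each of its $15$ nonzero cosets $v+U_0$, the function $q(v+u)=q(v)+b(v,u)$ takes the value $1$ exactly $8$ times. So there are $120$ vectors with $q=1$, and by Step~3 they are precisely the $240/2$ classes of roots. Therefore the solutions $K$ correspond to the four-dimensional subspaces $K/2Q$ on which $q$ vanishes.

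It remains to show that any two such subspaces $U\ne U'$ are conjugate under the Weyl group, which centralizes $w$. We use the familiar reflection argument behind Witt's theorem. Take $u'\in U'\setminus U$. As $U^\perp=U$, there is $u\in U$ with $b(u,u')=1$. Then $v=u+u'$ has $q(v)=1$, so it is the class of a root, and the reflection in this root acts on $Q/2Q$ by $s(x)=x+b(x,v)v$. It fixes $U\cap U'$ pointwise and sends $u$ to $u'$. Hence $\dim(sU\cap U')>\dim(U\cap U')$, and at most four such reflections carry $U$ onto $U'$.
\end{proof}

\begin{remark}
The proof also gives a single model for the six gradings. Take $w$ as in Step~1 and any lift $\sigma$ of $w$, and take $K$ as in Step 2, 4 or 5. Fix a primitive $p$th root of unity $\xi$ and nonzero vectors $e_\mu\in\frg^\mu$. The grading group is $Q/K\times\bZ_p$. The component of degree $(0,j)$ is the $\xi^j$-eigenspace of $\sigma$ in $\frh$. For $0\ne c\in Q/K$, the component of degree $(c,j)$ is spanned by the elements
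\[
\sum_{k=0}^{p-1}\xi^{-jk}\sigma^k(e_\mu),\qquad \mu\in c\cap\Phi.
\]
\end{remark}

\begin{thebibliography}{RLYG12}

\bibitem[AH17]{AH}
J.~Adams and X.~He, \emph{Lifting of elements of Weyl groups}, J. Algebra \textbf{485} (2017), 142--165.

\bibitem[Ale74]{Alek}
A.~V. Alekseevskii, \emph{Jordan finite commutative subgroups of simple complex Lie groups}, Funct. Anal. Appl. \textbf{8} (1974), 277--279.

\bibitem[AGMV08]{AGMV}
K.~K.~S. Andersen, J.~Grodal, J.~M. M{\o}ller, and A.~Viruel, \emph{The classification of $p$-compact groups for $p$ odd}, Ann. of Math. (2) \textbf{167} (2008), 95--210.

\bibitem[Bou68]{Bou}
N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, Paris, 1968.

\bibitem[DEK26]{DEK}
C.~Draper, A.~Elduque, and M.~Kochetov, \emph{Special pure gradings on simple Lie algebras of types $E_6$, $E_7$, $E_8$}, Linear Algebra Appl. \textbf{737} (2026), 263--297.

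\bibitem[Eld08]{Eld}
A.~Elduque, \emph{Jordan gradings on exceptional simple Lie algebras}, arXiv:0810.2737.

\bibitem[Gri91]{Gri}
R.~L. Griess, Jr., \emph{Elementary abelian $p$-subgroups of algebraic groups}, Geom. Dedicata \textbf{39} (1991), 253--305.

\bibitem[Hes82]{Hes}
W.~H. Hesselink, \emph{Special and pure gradings of Lie algebras}, Math. Z. \textbf{179} (1982), 135--149.

\bibitem[Hum72]{Hum}
J.~E. Humphreys, \emph{Introduction to Lie algebras and representation theory}, Graduate Texts in Mathematics, vol.~9, Springer, New York, 1972.

\bibitem[Ree11]{Ree}
M.~Reeder, \emph{Elliptic centralizers in Weyl groups and their coinvariant representations}, Represent. Theory \textbf{15} (2011), 63--111.

\bibitem[RLYG12]{RLYG}
M.~Reeder, P.~Levy, J.-K. Yu, and B.~H. Gross, \emph{Gradings of positive rank on simple Lie algebras}, Transform. Groups \textbf{17} (2012), 1123--1190.

\bibitem[Rom19]{Rom}
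B.~Romano, \emph{On central extensions and simply laced Lie algebras}, arXiv:1912.10254.

\bibitem[Spr74]{Spr}
T.~A. Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. \textbf{25} (1974), 159--198.

\bibitem[Tho76]{Tho}
J.~G. Thompson, \emph{A conjugacy theorem for $E_8$}, J. Algebra \textbf{38} (1976), 525--530.

\bibitem[Yu14]{Yu}
J.~Yu, \emph{Maximal abelian subgroups of compact simple Lie groups of type E}, arXiv:1403.2680.

\end{thebibliography}

\end{document}
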